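\documentclass[onecolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Critical points of a free relativistic Bose gas from a Planck-scale deformation of the addition of energies}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A Planck-scale dispersion relation has been proposed as a source of critical points in a gas of free bosons. This cannot happen while energies add linearly. We show that it does happen when energies are composed by a rule of the Magueijo--Smolin type. The equation of state is found exactly in the thermodynamic limit, for any mass. For a broad class of deformations, the free gas has a critical point if and only if the deformed energy, as a function of the undeformed one, starts convex and later becomes concave. An explicit smallness condition puts this point on the condensation line, with exact formulas for its temperature, volume and pressure. A sharp inflection gives instead a van der Waals point in the normal phase. We also include a repulsive interaction and derive the critical exponents. Neither Boltzmann statistics nor the undeformed gas shows the effect.
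\end{abstract}

\maketitle

\section{Introduction}

Several approaches to quantum gravity regard Lorentz symmetry as a low-energy approximation \cite{AC1,AC2}. The departure from it is often written as
\begin{equation}\label{mdr}
E^{2}=p^{2}\Bigl[1-\alpha\,(E/E_p)^{n}\Bigr]+m^{2},
\end{equation}
where $E_p=1/\ell_p$ is the Planck energy, $\alpha$ and $n>0$ depend on the model, and $\hbar=c=k_B=1$. The correction is tiny, so one looks for phenomena that it changes qualitatively.

Castellanos and Camacho \cite{CC} proposed such a phenomenon. They argued from a truncated density expansion that (\ref{mdr}) and Bose statistics together give a free gas a critical point. They did not obtain the critical temperature or pressure. They also asked about the effect of real interactions, and whether the critical exponents obey the scaling laws.

Later studies of deformed Bose gases have mostly added the one-particle energies, obtaining corrections to the condensation temperature and the thermodynamic functions \cite{CL,Araujo,Xiong}. A deformed addition rule was applied to photons in \cite{CGN}. Park and Kim \cite{PK} found numerically a critical point of the ideal relativistic Bose gas, but at finite particle number. Kuznietsov et al.\ \cite{KSSG} found critical points both on and off the condensation line, using an attractive and a repulsive mean-field potential. We know of no earlier derivation of a critical point produced by Planck-scale kinematics in a free Bose gas in the thermodynamic limit.

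The purpose of this work is to give one. We first explain why the additive model of \cite{CC} has no critical point. We then deform the addition of energies as well, following Magueijo and Smolin \cite{MS}, and solve the resulting model. This yields a necessary and sufficient condition for a critical point, its exact location for weak deformations, and its exponents. In lattice systems it is known that a nonlinear function of an extensive energy can change the order of a transition \cite{Fisher,Capel}. Here that mechanism acts through the Bose correlations and produces a liquid--gas critical point with no interparticle potential.

\section{NONADDITIVE ENERGY AND BOSONIC STATISTICS}

\emph{Additive energies.} Consider $N$ spinless bosons in a volume $V=Nv$. Let $D(x)$ be the density of one-particle states per unit volume, with $x$ measured from the lowest level. At temperature $\theta$ and fugacity $e^{-\nu}$, put $b=(e^{x/\theta+\nu}-1)^{-1}$ and
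\begin{equation}\label{ints}
\Pi=\int D\ln(1+b)\,dx,\quad \rho=\int Db\,dx,\quad u=\int xDb\,dx,\quad M_j=\int x^{j}Db(1+b)\,dx .
\end{equation}
If energies add, then $\theta=T$ and $P=T\Pi$. In the normal phase $\nu>0$ and $\rho=1/v$. Since $\partial_\nu\Pi=-\rho$ and $\partial_\nu\rho=-M_0$, we have the textbook identity
\begin{equation}\label{nogo}
\Bigl(\frac{\partial P}{\partial v}\Bigr)_T=-\frac{T}{v^{3}M_0}<0 .
\end{equation}
In the condensed phase $P$ does not depend on $v$, as in the undeformed gas. So no dispersion relation gives an additive gas a van der Waals loop.

The critical volume in Eq.~(27) of \cite{CC} is a zero of the second density derivative of a quartic truncation of $P$. By (\ref{nogo}) it is not a critical point. There is a further difficulty for $\alpha>0$. The energy in (\ref{mdr}) then stays below $E_p\alpha^{-1/n}$ for all $p$, so $\Pi$ is infinite unless the theory is changed at high momentum.

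\bigskip
\emph{The Hamiltonian.} From now on let
\begin{equation}
\varepsilon=\sqrt{p^2+m^2},\qquad x=\varepsilon-m,\qquad m>0,
\end{equation}
and write the deformed one-particle energy as $E=\varphi(x)$. Magueijo and Smolin compose $N$ particles by adding linearized variables and transforming back with $E_p$ replaced by $NE_p$ (Eq.~(31) of \cite{MS}). We apply this prescription to the energy, with $\varepsilon$ as the linearized variable:
\begin{equation}\label{ham}
H=N\,\varphi\Bigl(\frac{K}{N}\Bigr)+\frac{gN^2}{2V},\qquad K=\sum_{i=1}^{N}x(p_i).
\end{equation}
The momenta are those of a periodic box. The last term is an optional mean-field repulsion, $g\ge0$.

For $g=0$ there is no potential, every occupation number is conserved, and $N$ particles of equal momentum have energy $NE$. In this sense the gas is free. The original example of \cite{MS} is $\varphi=\varepsilon/(1+\varepsilon/E_p)$, with $p$ the linearized momentum. A dispersion relation does not determine a composition rule, so (\ref{ham}) is our model assumption.

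We take $\varphi$ real analytic on $[0,\infty)$ and assume, for some constant $L$,
\begin{equation}\label{hyp}
L^{-1}\le\varphi'\le L,\qquad x\,w(x)<\tfrac14,\qquad w\equiv-\varphi''/\varphi' .
\end{equation}
We shall see that only $x\le3LT$ is probed at temperature $T$. Analyticity and the bound on $w$ are needed only in that range. A low-energy formula such as (\ref{mdr}) may therefore be continued in any smooth way that respects the bounds on $\varphi'$, and the results do not depend on the continuation.

\bigskip
\emph{The auxiliary gas.} The operator $K$ describes the ordinary relativistic Bose gas, for which
\begin{equation}\label{dos}
D(x)=\frac{(x+m)\sqrt{x(x+2m)}}{2\pi^2},\qquad \frac12\le\frac{xD'}{D}\le2 .
\end{equation}
Expanding $b$ gives $\rho=\sum_{j\ge1}c_je^{-j\nu}$, $\Pi=\sum_j c_je^{-j\nu}/j$ and $M_0=\sum_j jc_je^{-j\nu}$, where
\begin{equation}\label{cj}
c_j(\theta)=\int De^{-jx/\theta}dx=\frac{m^2\theta}{2\pi^2j}\,e^{jm/\theta}K_2(jm/\theta)\le c_1j^{-3/2}.
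\end{equation}
Here $K_2$ is the modified Bessel function. The inequality holds because $D/\sqrt x$ increases.

A subscript $B$ denotes the value at $\nu=0$, and $v_B=1/\rho_B$ is the condensation line. For $v>v_B(\theta)$ we fix $\nu$ by $\rho=1/v$. For $v\le v_B(\theta)$ we set $\nu=0$ and call the state condensed. Define
\begin{equation}
\Psi(\theta,v)=v\Pi+\nu,\qquad X(\theta,v)=vu,\qquad X_B(\theta)=u_B/\rho_B .
\end{equation}
Then $\partial_v\Psi=\Pi$ and $\theta^2\partial_\theta\Psi=X$. The second derivatives in the variables $(\theta,v)$ are
\begin{equation}\label{second}
C\equiv\theta\,\partial_\theta X=\frac v\theta\Bigl(M_2-\frac{M_1^2}{M_0}\Bigr),\qquad
Y\equiv\partial_vX=\theta^2\partial_\theta\Pi=u-\frac{M_1}{vM_0},\qquad
k\equiv-\partial_v\Pi=\frac1{v^3M_0},
\end{equation}
with $1/M_0=0$ in the condensed phase.

These quantities obey
\begin{equation}\label{bounds}
\frac\theta2\le\frac u\rho\le3\theta,\qquad X\le 3\theta,\qquad 0<C\le4X,\qquad 0<Y\le u,\qquad 0<\frac{d\ln X_B}{d\ln\theta}\le4 .
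\end{equation}
To see this, integrate by parts and use (\ref{dos}), which gives $\frac32\theta\Pi\le u\le3\theta\Pi$ and $M_2\le4\theta u$. By (\ref{cj}), $\Pi\le\rho\le\zeta(3/2)\Pi$. With $v\rho\le1$, these inequalities give all the upper bounds and $u/\rho\ge\theta/2$. The Schwarz inequality gives $C>0$. Since $1+b$ decreases with $x$, we have $M_1/M_0<u/\rho$, and hence $Y>0$. Finally, $\theta^2dX_B/d\theta$ is the covariance, under the weight $Db/\rho_B$, of the increasing functions $x$ and $x(1+b)$, so it is positive.

For large $v$ we have $b=O(1/v)$. Hence, uniformly for $\theta$ in compact sets,
\begin{equation}\label{dilute}
k=v^{-2}\bigl[1+O(1/v)\bigr],\qquad Y=O(v^{-2}).
\end{equation}

Near the condensation line write $D=\sqrt x\,D_0(x)$, with $D_0$ analytic at $0$ and $D_0(0)=m^{3/2}/(\sqrt2\pi^2)$. Separating the pole $\theta/(x+\theta\nu)$ of $b$ gives
\[
\rho=\rho_1(\theta,\nu)-\pi\theta^{3/2}D_0(-\theta\nu)\sqrt\nu ,
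\]
with $\rho_1$ analytic at $\nu=0$. So on the normal side $\sqrt\nu$ is an analytic function of $(\theta,v)$ that vanishes linearly on the line. Because $\Pi=\Pi_B-\int_0^\nu\rho\,d\nu'$, we obtain
\begin{equation}\label{k1}
k=k_1(v-v_B)+O\bigl((v-v_B)^2\bigr),\qquad k_1=\frac{4\pi^2\rho_B^5}{(m\theta)^3},
\end{equation}
and $\Psi-v\Pi_B=O((v-v_B)^3)$. Thus $C$, $Y$ and $k$ are continuous, and each is analytic on either side up to the line.

\bigskip
\emph{The equation of state.} Let $Z^0_N(\theta)={\rm Tr}\,e^{-K/\theta}$. Then $N^{-1}\ln Z_N^0\to\Psi$, by the usual argument for ideal bosons (compare \cite{ZUK}). The grand partition function gives the upper bound $v\Pi+\nu$ for every $\nu>0$. For the lower bound, choose $\nu$ with $\rho<1/v$. The grand canonical particle number then concentrates at $V\rho<N$, and $Z_N^0$ is nondecreasing in $N$ because the lowest level is zero. This gives the lower bound $v(\Pi+\nu\rho)$. Both bounds tend to $\Psi$ as $\nu$ decreases to its equilibrium value.

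Now put $s(x)=\inf_\theta[\Psi+x/\theta]$. As $\theta$ increases, $X$ runs from $0$ to $\infty$, with $s(X)=\Psi+X/\theta$ and $s'(X)=1/\theta$. We claim that the free energy per particle of (\ref{ham}) tends to
\begin{equation}\label{free}
f(T,v)=\min_x\,[\varphi(x)-Ts(x)]+\frac g{2v}.
\end{equation}
The number of states with $K\le Nx$ is at most $e^{Nx/\theta}Z^0_N(\theta)$ for every $\theta$. Divide the values of $K/N$ into short intervals, and control the tail with $\varphi(x)\ge\varphi(0)+x/L$. This bounds the free energy from below by (\ref{free}). Conversely, $\Psi$ is differentiable in $\theta$, so $K/N$ concentrates at $X$ in the auxiliary Gibbs state. Keeping only those states bounds the free energy from above by $\varphi(X)-Ts(X)+g/2v$, for every $\theta$. This proves the claim.

The minimum in (\ref{free}) lies at $x=X(\theta,v)$, and
\begin{equation}\label{eos}
T=\theta\,\varphi'(X),\qquad P=-\partial_vf=T\,\Pi(\theta,v)+\frac g{2v^2}.
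\end{equation}
In particular $X\le3LT$. At fixed $v$ we have $d\ln T/d\ln\theta=1-wC$, which is positive by (\ref{hyp}) and (\ref{bounds}). So $\theta$ is uniquely determined. Likewise $T_B(\theta)=\theta\varphi'(X_B(\theta))$ is strictly increasing, so each isotherm meets the condensation line once, at a volume $\bar v(T)$.

Along an isotherm $d\theta/\theta=w\,dX$ and $dX=Y\,dv+C\,d\theta/\theta$. Hence $dX/dv=Y/(1-wC)>0$, and
\begin{equation}\label{main}
-\Bigl(\frac{\partial P}{\partial v}\Bigr)_T=Tk+\frac{\varphi''(X)\,Y^2}{1-wC}+\frac g{v^3}.
\end{equation}

This exact formula shows how the two ingredients cooperate. A concave $\varphi$ acts as an attraction and a convex one as a repulsion, but only through $Y^2$. With Boltzmann statistics $Y=0$, and the free gas obeys $Pv=T$ for every $\varphi$. With Bose statistics $Y>0$, and $k$ vanishes throughout the condensed phase. There an arbitrarily small deformation decides the sign of the compressibility.

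\bigskip
\emph{Critical points of the free gas.} Call a state unstable if $\partial_vP>0$. On an isotherm containing such a state $f$ is not convex, and the volume minimizing $f+Pv$ jumps as $P$ varies. By a \emph{critical point} we mean a limit of unstable states that lies on a strictly decreasing isotherm. The pressure is continuous in $T$, uniformly in $v$, so the Maxwell intervals around those unstable states shrink to the critical point. It is therefore an end point of first-order transitions, and $\partial_vP=0$ there. If it lies in the normal phase, where $P$ is analytic, then also $\partial_v^2P=0$. These are the two conditions sought in \cite{CC}.

Set $g=0$ and let
\begin{equation}
x_*=\inf\{x>0:\ \varphi''(x)<0\},
\end{equation}
with $x_*=\infty$ if $\varphi$ is convex. When $0<x_*<\infty$, define $\theta_*$ by $X_B(\theta_*)=x_*$, and put
\begin{equation}\label{crit}
T_*=\theta_*\varphi'(x_*),\qquad v_*=\Bigl[\sum_jc_j(\theta_*)\Bigr]^{-1},\qquad P_*=T_*\sum_j\frac{c_j(\theta_*)}j,
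\end{equation}
\begin{equation}\label{R}
R=\frac{m^3\theta_*^2v_*^2x_*^3\,w'(x_*)}{4\pi^2}.
\end{equation}
Our main result consists of four statements, valid under (\ref{hyp}).

\begin{itemize}
\item[(A)] \emph{The free gas has a critical point if and only if $0<x_*<\infty$.}
\item[(B)] \emph{In that case there is a lowest critical temperature $T_c\le T_*$. Every critical point at $T_c$ either is $(T_*,v_*)$ or lies in the normal phase.}
\item[(C)] \emph{If $w(x)\le(x-x_*)/(30x^2)$ for $x\ge x_*$, then $T_c=T_*$, and $(T_*,v_*,P_*)$ is the only critical point at this temperature.}
\item[(D)] \emph{If $R>1$, then $T_c<T_*$, and the critical points at $T_c$ lie in the normal phase, with $\partial_vP=\partial_v^2P=0$.}
\end{itemize}

We begin with (A). If $x_*=\infty$, Eq.~(\ref{main}) allows no unstable state. If $x_*=0$, analyticity gives $\varphi''<0$ for all small $x>0$. Every isotherm is then unstable at small $v$, where $k=0$ and $X\to0$, so none is strictly decreasing.

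Suppose $0<x_*<\infty$. Points of the condensation line with $\varphi''(X_B)<0$ are unstable, and they accumulate at $(T_*,v_*)$. Let $T_c\le T_*$ be the infimum of the temperatures of unstable states. An unstable state has $X>x_*$, which forces $T>x_*/3L$ and $v>x_*/u_B(\theta)$. For bounded $T$, its volume is also bounded above, by (\ref{dilute}). So $T_c>0$, and some state $(T_c,v_c)$ is a limit of unstable states.

By continuity from lower temperatures, $\partial_vP\le0$ on the whole isotherm $T_c$. The pressure is analytic on each of its two branches. It is not constant on the condensed branch, since $\varphi''\not\equiv0$. It is not constant on the normal branch, since it tends to zero there. The isotherm is thus strictly decreasing, which proves (A).

For (B), suppose a critical point at $T_c$ is condensed. Then $x_*\le X\le X_B(\theta)$, so $X=X_B(\theta')$ with $\theta_*\le\theta'\le\theta$. It follows that
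\[
T_c=\theta\varphi'(X)\ge T_B(\theta')\ge T_* .
\]
Since $T_c\le T_*$, equality holds throughout. Hence $\theta=\theta'=\theta_*$ and $v=v_*$.

For (C) we need an estimate that is uniform over the normal phase. Equation (\ref{second}) gives $Y^2/k\le X^2M_0/\rho$. From $u\le u_B$ we get $X-X_B\le X(1-\rho/\rho_B)$. By (\ref{cj}) and comparison of sums with integrals,
\[
1-\frac\rho{\rho_B}\le\sum_{j\ge1}\frac{1-e^{-j\nu}}{j^{3/2}}\le2\sqrt{\pi\nu},\qquad
\frac{M_0}\rho\le\sum_{j\ge1}\frac{e^{-(j-1)\nu}}{j^{1/2}}\le1+\sqrt{\frac\pi\nu}.
\]
Using also $1-\rho/\rho_B\le1$, we find
\begin{equation}\label{key}
(X-X_B)\,\frac{Y^2}k\le(1+2\pi)X^3 .
\end{equation}

Now put $\kappa=1/30$ and take a state with $T\le T_*$ and $X>x_*$. Since $w\le\kappa/x$,
\[
\theta\le\theta_*\frac{\varphi'(x_*)}{\varphi'(X)}\le\theta_*\Bigl(\frac X{x_*}\Bigr)^{\kappa}.
\]
By (\ref{bounds}), $X_B(\theta)\le x_*(X/x_*)^{4\kappa}\le x_*+4\kappa(X-x_*)$. Therefore $X-X_B\ge(1-4\kappa)(X-x_*)>0$, and the state is normal. Write (\ref{main}) as
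\begin{equation}
-\partial_vP=\frac{Tk}{1-wC}\Bigl[1-wC-\frac{wY^2}{\theta k}\Bigr].
\end{equation}
Equations (\ref{bounds}) and (\ref{key}) give
\begin{equation}\label{098}
wC+\frac{wY^2}{\theta k}\le4\kappa+\frac{3\kappa(1+2\pi)}{1-4\kappa}<0.98 ,
\end{equation}
so $\partial_vP<0$ at this state. States with $X\le x_*$ are never unstable. Hence $T_c=T_*$. A critical point at $T_*$ must have $X=x_*$ and $k=0$, so it is $(T_*,v_*)$. This proves (C).

For (D), expand (\ref{main}) on the isotherm $T_*$, using (\ref{k1}) and $Y=u_*\equiv x_*/v_*$ at $v_*$:
\begin{equation}\label{slopes}
-\partial_vP=T_*k_1\,|v-v_*|\times\begin{cases}R,&v<v_*\\ 1-R,&v>v_*\end{cases}\;+\;O\bigl((v-v_*)^2\bigr).
\end{equation}
Here $R=w'(x_*)u_*^3/(\theta_*k_1)$, which equals (\ref{R}). If $R>1$, this isotherm contains unstable states. So do slightly colder ones, by continuity. Thus $T_c<T_*$, and (B) gives (D).

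In case (C) the critical parameters are the exact expressions (\ref{crit}). Their limiting forms are
\begin{align}
x_*\ll m:&\quad \theta_*=\frac{2\zeta(3/2)}{3\zeta(5/2)}\,x_*,&v_c&=\frac1{\zeta(3/2)}\Bigl(\frac{2\pi}{m\theta_*}\Bigr)^{3/2},&\frac{P_cv_c}{T_c}&=\frac{\zeta(5/2)}{\zeta(3/2)},\label{nr}\\
x_*\gg m:&\quad \theta_*=\frac{30\,\zeta(3)}{\pi^4}\,x_*,&v_c&=\frac{\pi^2}{\zeta(3)\,\theta_*^3},&\frac{P_cv_c}{T_c}&=\frac{\zeta(4)}{\zeta(3)}.\label{ur}
\end{align}

\bigskip
\emph{Application to Planck-scale dispersion relations.} We may take $L=2$ in the following examples. Then $T_*\le4x_*$, so only $x\le25x_*$ matters near or below $T_*$. On such a bounded range the expansions below hold together with their derivatives.

For (\ref{mdr}), put $\lambda=\alpha(m/E_p)^n$. Then $\varphi=\varepsilon-\lambda(\varepsilon^2-m^2)\varepsilon^{n-1}/(2m^n)+O(\lambda^2)$, and
\begin{equation}\label{B}
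-\varphi''=\lambda B(x)+O(\lambda^2),\qquad B=\frac{\varepsilon^{n-3}}{2m^n}\Bigl[n(n+1)\varepsilon^2-(n-1)(n-2)m^2\Bigr].
\end{equation}
For $0<n<1/2$, the function $B$ changes from negative to positive at one simple zero. For small $\lambda>0$ we then have $0\le w\le O(\lambda)(x-x_*)$ beyond $x_*$, so (C) applies. The free gas has the critical point (\ref{crit}), with
\begin{equation}
m+x_*=m\sqrt{\frac{(1-n)(2-n)}{n(n+1)}}+O(\lambda).
\end{equation}
Its position has a finite limit as $\alpha\to0^+$, although the undeformed gas has no critical point.

Integer powers suffice if two terms are kept. Consider
\begin{equation}
E^2=p^2\Bigl[1-\alpha_1\frac E{E_p}-\alpha_2\frac{E^2}{E_p^2}\Bigr]+m^2,\qquad\alpha_1<0<\alpha_2 .
\end{equation}
Put $E_1=|\alpha_1|E_p/(3\alpha_2)$ and $\eta=\alpha_1^2/(9\alpha_2)$, and fix $E_1>m$. Then
\[
\varphi=\varepsilon-\frac{\eta(\varepsilon-3E_1)(\varepsilon^2-m^2)}{2E_1^2}+O(\eta^2),\qquad
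\varphi''=\frac{3\eta(E_1-\varepsilon)}{E_1^2}+O(\eta^2).
\]
For small $\eta$, (C) applies with $m+x_*=E_1[1+O(\eta)]$. When $m\ll E_1$, Eq.~(\ref{ur}) gives
\begin{equation}
T_c\simeq\frac{10\,\zeta(3)}{\pi^4}\,\frac{|\alpha_1|}{\alpha_2}\,E_p .
\end{equation}

Case (D) also occurs for arbitrarily small deformations. Fix $x_*$ and $\sigma>0$, and let
\begin{equation}\label{sharp}
\varphi(x)=m+x+\frac{\sigma d^3}2\arctan\frac{x-x_*}d,\qquad d\to0^+ .
\end{equation}
With $y=(X-x_*)/d$ and $W(y)=y/(1+y^2)^2$, we have $\varphi'(X)=1+O(d^2)$ and $\varphi''(X)=-\sigma d\,W(y)$. So (\ref{hyp}) holds for small $d$. Choose $\sigma$ so that $R$ tends to a limit $R_0>1$.

A state with $T\le T_*$, $X\ge x_*$ and $\partial_vP\ge0$ has $k\le O(d)Y^2$. By (\ref{dilute}) and (\ref{k1}), it satisfies $v-v_B\le O(d)$, and hence $X\le X_B(\theta)+O(d)$. Also $X_B(\theta)\le x_*+O(d^2)$. Both $y$ and $\tau=(X_B(T)-x_*)/d$ therefore stay bounded. In these variables (\ref{main}) becomes
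\begin{equation}\label{scaled}
-\partial_vP=\frac{T_*k_1d}{u_*}\Bigl[\max(y-\tau,0)-R_0W(y)+O(d)\Bigr].
\end{equation}
Where $y-\tau$ stays positive, the derivatives of the error are also $O(d)$.

The function $W'=(1-3y^2)/(1+y^2)^3$ falls from $1$ to $0$ on $[0,1/\sqrt3]$ and is negative afterwards. So $y-R_0W(y)$ has a unique minimum $\tau_c<0$ on $y\ge0$, at the point $y_c$ where $R_0W'(y_c)=1$. As $d\to0$, the lowest critical point tends to $(y_c,\tau_c)$. There $y_c-\tau_c>0$, the second $y$ derivative of the bracket in (\ref{scaled}) is $-R_0W''(y_c)>0$, and its $\tau$ derivative is $-1$. For small $d$ the critical point is thus a nondegenerate van der Waals point:
\begin{equation}\label{vdw}
\partial_vP=\partial_v^2P=0,\qquad\partial_v^3P<0,\qquad\partial_T\partial_vP>0 .
\end{equation}

\bigskip
\emph{A repulsive interaction.} The single-term relation (\ref{mdr}) with $n>1/2$ has $B>0$. In any bounded range of temperatures and for small $|\lambda|$, the free gas then has no critical point. For $\alpha<0$ it has no unstable state. For $\alpha>0$ every isotherm has a first-order jump. We now show that for $\alpha>0$ a weak repulsion makes these jumps end at a critical point, although repulsion alone produces none. This includes the example of \cite{MS}, whose $\varphi''$ agrees to first order with the case $n=1$, $\alpha=2$.

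Let $g=\lambda g_0$ with $g_0>0$ fixed, keep $T$ in a compact subset of $(0,\infty)$, and define
\begin{equation}
J(T)=B\bigl(X_B(T)\bigr)\,X_B(T)^2\,v_B(T).
\end{equation}
Equation (\ref{main}) reads
\[
-v^3\partial_vP=Tv^3k+\lambda S,\qquad S=g_0-v^3Y^2\,[B(X)+O(\lambda)].
\]
On the condensed branch $S=g_0-X^3B(X)[1+O(\lambda)]/u_B(T)$. By (\ref{B}), the logarithmic derivative of $X^3B$ is at least $n/(m+X)$. So for small $\lambda$, $S$ decreases with $v$, with nonzero slope up to $\bar v$.

On the normal branch, (\ref{dilute}) and (\ref{k1}) give $v^3k\ge a_1(v-\bar v)$ and $|S(v)-S(\bar v)|\le a_2(v-\bar v)$. The constants $a_1,a_2>0$ do not depend on $\lambda$, because $\theta=T[1+O(\lambda)]$ and $d\theta/dv=O(\lambda)$ along the isotherm. Thus for small $\lambda$ the function $-v^3\partial_vP$ has its unique minimum at $\bar v$, with nonzero slopes on both sides. The minimum value is $\lambda[g_0-J(T)+O(\lambda)]$, and this expansion may be differentiated in $T$.

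It follows that \emph{for small $\lambda>0$, every simple root $T_0$ of $J(T)=g_0$ gives a critical point on the condensation line at $T_c=T_0+O(\lambda)$. There are no unstable states if $J<g_0$ throughout the range.} The exact equation for the critical point is
\begin{equation}
g\,\rho_B\,(1-wC)=-\varphi''(X_B)\,X_B^2 .
\end{equation}

The function $J$ behaves as $T^{1/2}$ for $T\ll m$ and as $T^{n-2}$ for $T\gg m$. So for $n>2$ there is a root for every $g_0$. For $1/2<n<2$ there are at least two roots if $g_0<\max J$, and none if $g_0>\max J$. Since $J$ is analytic, the roots are simple for all but countably many $g_0$.

Write $g=4\pi a/m$, where $a$ is the scattering length in the Born approximation, and put
\[
\ell=\lambda B(0)=(2n-1)\,\alpha\,(m/E_p)^{n-1}\ell_p .
\]
For $a\ll\ell$ the lowest root is nonrelativistic, and
\begin{equation}\label{Ta}
T_c\simeq\frac{32\,\zeta(3/2)^6}{81\pi\,\zeta(5/2)^4}\,m\Bigl(\frac a\ell\Bigr)^2\approx12.3\,m\Bigl(\frac a\ell\Bigr)^2 .
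\end{equation}
The critical volume and pressure follow from (\ref{nr}) with $\theta_*=T_c$.

For $^{87}$Rb at $50$ nK, the case considered in \cite{CC}, $T/m\approx5\times10^{-23}$. Equation (\ref{Ta}) would require $a\approx2\times10^{-12}\ell$, whereas the real scattering length is about $5$ nm. The effect is therefore out of reach with cold atoms. It concerns bosons whose self-interaction is at most of Planck strength.

\bigskip
\emph{Critical exponents.} Put $t=T-T_c$. For a critical point on the condensation line let $v_0(T)=\bar v(T)$, and for the point (\ref{vdw}) let $v_0=v_c$. With $z=v-v_0(T)$, we have
\begin{equation}\label{normal}
\partial_v^2f=rt+A_\pm|z|^q+\dots,\qquad r\ne0,\quad A_\pm>0 ,
\end{equation}
where $\pm$ is the sign of $z$. The omitted terms are $o(|t|+|z|^q)$.

At the point (\ref{vdw}), this is a Taylor expansion with $q=2$. For the repulsive gas it holds with $q=1$, by the argument just given. It also holds with $q=1$ in case (C) whenever $\varphi'''(x_*)\ne0$, as in both of our examples. Indeed, (\ref{slopes}) gives $A_-=T_*k_1R$ and $A_+=T_*k_1(1-R)$. We have $R<1$ by (\ref{098}), because $wY^2/\theta k\to R$ as $v\downarrow v_*$. Finally $r=\varphi'''(x_*)u_*^2X_B'(\theta_*)/T_B'(\theta_*)<0$.

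Since the critical isotherm is strictly decreasing, the volume minimizing $f+Pv$ is close to $v_c$ when $(T,P)$ is close to $(T_c,P_c)$. Put $z=|t|^{1/q}U$ and $P-P(T,v_0)=h|t|^{1+1/q}$. Integrating (\ref{normal}) twice gives the Gibbs free energy per particle,
\begin{equation}
G=f(T,v_0)+Pv_0+|t|^{1+2/q}\Bigl\{\min_U\Bigl[hU+\frac{r\,{\rm sgn}\,t}2\,U^2+\frac{A_\pm|U|^{q+2}}{(q+1)(q+2)}\Bigr]+o(1)\Bigr\}.
\end{equation}
The first two terms are analytic, so the singular part scales as $|t|^{2-\hat\alpha}$ with $\hat\alpha=1-2/q$. For $rt<0$ the bracket is not convex, and the volume jumps by an amount of order $|t|^{1/q}$. For $rt>0$ the compressibility peaks at a value of order $1/|t|$. On the critical isotherm $|P-P_c|$ is of order $|v-v_c|^{q+1}$. The exponents are therefore
\begin{equation}
(\hat\alpha,\hat\beta,\hat\gamma,\hat\delta)=\begin{cases}(-1,\,1,\,1,\,2)&\text{on the condensation line},\\(0,\,\tfrac12,\,1,\,3)&\text{at the van der Waals point}.\end{cases}
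\end{equation}

Both sets satisfy $\hat\alpha+2\hat\beta+\hat\gamma=2$ and $\hat\gamma=\hat\beta(\hat\delta-1)$. The second set is the classical one. The first was found in \cite{KSSG} for bosons with attractive and repulsive forces; here it arises with no attractive force. In the free gas $r<0$, so the two phases coexist \emph{above} $T_c$.

\section{Conclusions}

A deformed dispersion relation alone does not give free bosons a critical point. With the composition rule (\ref{ham}) and under (\ref{hyp}), a critical point exists exactly when the deformed energy passes from convex to concave at a positive kinetic energy. For weak deformations it is given by (\ref{crit}), and for sharp inflections it satisfies the van der Waals conditions. The physical proposal of \cite{CC} is thus realized, with nonadditivity as the missing ingredient. For the single-term relation with $n\ge1$ and $\alpha>0$, a small repulsion is also needed, and the critical temperature is then given by (\ref{Ta}).

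The nondegenerate critical points obey the scaling laws, and within each of the two types the exponents do not depend on the deformation. Information about the quantum gravity model is carried by the position of the critical point, which measures $x_*$ or $a/\ell$.

These conclusions rest on the rule (\ref{ham}), which couples all the particles through their mean energy. We have left out antiparticles, self-gravity and corrections beyond the mean-field treatment of the repulsion. It remains to be seen whether a composition rule acting only within regions of finite size would preserve the critical points.

\begin{thebibliography}{99}
\bibitem{AC1} G. Amelino-Camelia, J. Ellis, N. E. Mavromatos, D. V. Nanopoulos and S. Sarkar, Nature {\bf 393}, 763 (1998).
\bibitem{AC2} G. Amelino-Camelia and T. Piran, Phys. Rev. D {\bf 64}, 036005 (2001).
\bibitem{CC} E. Castellanos and A. Camacho, \emph{Critical points in a relativistic bosonic gas induced by the quantum structure of spacetime}, arXiv:0810.0536.
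\bibitem{CL} E. Castellanos and C. L\"ammerzahl, \emph{Ideal-modified bosonic gas trapped in an arbitrary three dimensional power-law potential}, arXiv:1202.3801.
\bibitem{Araujo} A. A. Ara\'ujo Filho, \emph{Thermodynamic and statistical properties of a multifractional modified dispersion relation via the grand-canonical ensemble}, arXiv:2605.16424.
\bibitem{Xiong} Q. Xiong, X. Yang, G. Su and Y. Zhang, \emph{Photon gas thermodynamics in doubly special relativity at the Planck scale}, arXiv:2607.25473.
\bibitem{CGN} W. S. Chung, A. M. Gavrilik and A. V. Nazarenko, \emph{Photon gas at the Planck scale within the doubly special relativity}, arXiv:1808.01243.
\bibitem{PK} J.-H. Park and S.-W. Kim, New J. Phys. {\bf 13}, 033003 (2011), arXiv:1001.1823.
\bibitem{KSSG} V. A. Kuznietsov, O. Savchuk, O. S. Stashko and M. I. Gorenstein, \emph{Critical point influenced by Bose--Einstein condensation}, arXiv:2206.00424.
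\bibitem{MS} J. Magueijo and L. Smolin, Phys. Rev. D {\bf 67}, 044017 (2003), arXiv:gr-qc/0207085.
\bibitem{Fisher} M. E. Fisher, Phys. Rev. {\bf 176}, 257 (1968).
\bibitem{Capel} H. W. Capel, L. W. J. den Ouden and J. H. H. Perk, Physica A {\bf 95}, 371 (1979).
\bibitem{ZUK} R. M. Ziff, G. E. Uhlenbeck and M. Kac, Phys. Rep. {\bf 32}, 169 (1977).
\end{thebibliography}

\end{document}
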